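# A short proof that memory-sharing is order-optimal for multi-level coded caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hachem, Karamchandani and Diggavi proved that, in coded caching with several popularity levels and cyclic multi-cache access, memory-sharing is within a factor $9909D$ of the optimal rate. Here $D$ is the largest access degree, and the popularities of the levels are assumed to be widely separated. We give a self-contained proof consisting of one entropy inequality and two elementary estimates. It yields the factor $18D+30$ for the same memory allocation and needs no separation assumption.

## 1. The theorem

### The model

We use the multi-user model of [1]. There are $K$ caches, indexed cyclically, and $L$ popularity levels. Level $i$ is described by positive integers $N_i,U_i,d_i$ with
$$d_i\le K,\qquad N_i\ge KU_i .$$
The level contains $N_i$ files. At each position $a\in\mathbb Z_K$ there are $U_i$ users of level $i$. Each of them reads the caches $a-d_i+1,\dots,a$ and requests one file of level $i$. Put $D=\max_i d_i$.

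The files are independent uniform strings of $F$ bits. Before the requests are known, cache $k$ stores an arbitrary function $Z_k$ of the files, of at most $MF$ bits. Once the requests are known, the server broadcasts a message of at most $RF$ bits.

The pair $(R,M)$ is *achievable* if, for every request vector, each user can recover its file from its caches and the broadcast, with error probability tending to $0$ as $F\to\infty$. Let $R^*(M)$ be the infimum of the achievable rates.

### Memory-sharing

Memory-sharing gives level $i$ a memory $N_ix_i$ in every cache, where $0\le x_i\le 1/d_i$, and serves the levels separately. Its rate is
$$
R^{\rm MU}(M)=\sum_{i=1}^L R_i,\qquad R_i=U_i\min\{K,1/x_i\}\,(1-d_ix_i), \tag{1}
$$
with $1/0=\infty$. This rate is known to be achievable, and the appendix includes a proof for completeness. It is zero once $M\ge\sum_iN_i/d_i$, so we assume $0\le M\le \sum_iN_i/d_i$.

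The allocation of [1] can be written as
$$
p_i=\max\Big\{\frac1K,\sqrt{\frac{\lambda U_i}{N_i}}\Big\},\qquad
x_i=\min\Big\{p_i-\frac1K,\ \frac1{d_i}\Big\}, \tag{2}
$$
where $\lambda$ is chosen so that $\sum_iN_ix_i=M$. In the notation of [1, Definition 1], $\lambda=\tilde M^2$. The three sets $H,I,J$ of the "$M$-feasible partition" there receive memory $0$, $\tilde M\sqrt{N_iU_i}-N_i/K$ and $N_i/d_i$ respectively. These are the three branches of (2).

Each $x_i$ is continuous and nondecreasing in $\lambda$. It vanishes for $\lambda\le 1/K$, because $N_i\ge KU_i$, and it equals $1/d_i$ for large $\lambda$. Hence the allocation exists and is determined by $M$, and we may take
$$\lambda\ge 1/K. \tag{3}$$

> **Theorem.** For all $K$, $L$, $(N_i,U_i,d_i)_i$ and $M$ as above, the allocation (2) satisfies
> $$R^{\rm MU}(M)\le(18D+30)\,R^*(M).$$

The same bound then holds for the allocation that minimizes (1).

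## 2. Previous results and what is new

**Previous results.** The main theorem of Hachem, Karamchandani and Diggavi [1, Theorem 4] gives the factor $9909D$. It also assumes that the popularities $U_i/N_i$ of any two levels differ by a factor of at least $(198D)^2$. The same authors obtained $37(D+1)^3L^3$ in [2], and $192$ for $D=1$ in [3], both under separation assumptions. I know of no simpler proof of the general theorem than the one in [1].

Sharper results concern special cases or related models.

- For one level with $U=d=1$, the original gap of $12$ due to Maddah-Ali and Niesen [4] was reduced in a series of papers, including [5, 6], to $2.00884$ [7].
- For one level with cyclic access, Namboodiri and Rajan [8] improved the lower bound. Reddy and Karamchandani [9] obtained a gap of $2$ with a different scheme when $d\ge K/2$ and placement is uncoded.
- Sahraei and Gastpar [10] showed that memory-sharing is exactly optimal for several libraries with equally many files, when each user requests a file from every library.

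**What is new.** Since $18D+30\le48D$, the theorem above contains [1, Theorem 4]. It improves the constant and removes the separation assumption.

The main contribution is the proof. The proof in [1] uses a lower bound with $L+2$ integer parameters, for which requests must be kept consistent across overlapping windows of caches. It then sorts the levels into five classes and treats four regimes, each with its own parameters. Three changes remove this work.

1. The averaging over windows involves only the caches. Each window can then have its own broadcast, and no consistency problem arises.
2. The weight on the rate is a real number, so small memories need no separate treatment.
3. Each level's contribution is compared directly with its own memory and rate. One choice of parameters then serves all levels and all regimes.

**Credit for the ingredients.** Step 1 below reproves the sliding-window entropy inequality of Jiang, Marukala and Liu [11] and telescopes it, as is done in multilevel diversity coding. Its use in this caching problem is due to [1–3]. Step 2 adapts the method of testing one broadcast against nested sets of caches, from the single-level converses [5–7]. The proof assumes only the basic properties of entropy and Fano's inequality.

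## 3. One inequality

We assign files to *slots* $s=1,\dots,K$. Informally, a file in slot $s$ must be recovered from $s$ consecutive caches, so it costs $1/s$ per cache unless the broadcast pays for it.

> **Lemma.** Let $b>0$ be real, and let $V_1,\dots,V_K$ be disjoint sets of files. Suppose that $V_s$ contains at most $\lfloor bs\rfloor U_i$ files of each level $i$, and none if $s<d_i$. Then every achievable pair $(R,M)$ satisfies
> $$\sum_{s=1}^K\frac{|V_s|}{s}\le M+bR .$$

**Proof.** Measure entropy in units of $F$ bits, and identify a set of files with its contents. Write
$$V_{<s}=V_1\cup\dots\cup V_{s-1},\qquad Y^k_s=(Z_{k+1},\dots,Z_{k+s})\quad(s\ge0),$$
with cache indices taken modulo $K$. Let $\mathbb E_k$ denote the average over $k\in\mathbb Z_K$. Since the files are independent, for every $k$,
$$
|V_s|=I(V_s;Y^k_s\mid V_{<s})+H(V_s\mid Y^k_s,V_{<s}). \tag{4}
$$
We charge the first term to the memory and the second to the broadcast.

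*Step 1: the memory.* For a set $A$ of files, put $h_s(A)=\mathbb E_kH(Y^k_s\mid A)$. Since $(Z_k,Y^k_s)=Y^{k-1}_{s+1}$,
$$h_{s+1}(A)-h_s(A)=\mathbb E_kH(Z_k\mid Y^k_s,A).$$
These increments are nonincreasing in $s$, because conditioning reduces entropy. As $h_0(A)=0$, the ratio $h_s(A)/s$ is nonincreasing too. Therefore
$$
\frac{\mathbb E_kI(V_s;Y^k_s\mid V_{<s})}{s}
=\frac{h_s(V_{<s})-h_s(V_{<s+1})}{s}
\le\frac{h_s(V_{<s})}{s}-\frac{h_{s+1}(V_{<s+1})}{s+1}.
$$
The right side telescopes, giving
$$
\sum_{s=1}^K\frac{\mathbb E_kI(V_s;Y^k_s\mid V_{<s})}{s}\le h_1(\emptyset)\le M. \tag{5}
$$

*Step 2: the broadcast.* Fix $k$ and write $Y_s=Y^k_s$. Split $V_s$ into at most $bs$ batches, each containing at most $U_i$ files of each level $i$. By subadditivity of entropy, some batch $B_s$ satisfies
$$H(V_s\mid Y_s,V_{<s})\le bs\,H(B_s\mid Y_s,V_{<s}).$$
If $V_s$ is empty, take $B_s$ empty.

The positions $k+1,\dots,k+K$ are distinct. We can therefore choose one request vector in which, for every $s$, each file of $B_s$ is requested by a user at position $k+s$. Let $X$ be the corresponding broadcast.

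Only levels with $d_i\le s$ occur in $B_s$, so the users assigned to $B_s$ read only caches in $Y_s$. Fano's inequality gives $H(B_s\mid X,Y_s)=o(1)$ as $F\to\infty$. Hence
$$
\begin{aligned}
H(B_s\mid Y_s,V_{<s})
&=I(X;B_s\mid Y_s,V_{<s})+o(1)\\
&\le H(X\mid Y_{s-1},V_{<s})-H(X\mid Y_s,V_{<s+1})+o(1),
\end{aligned}
$$
where the second line uses that conditioning reduces entropy. The right side again telescopes, and $H(X)\le R$. Thus
$$
\sum_{s=1}^K\frac{H(V_s\mid Y^k_s,V_{<s})}{s}\le bR+o(1). \tag{6}
$$

Divide (4) by $s$, sum over $s$ and average over $k$. Apply (5) and (6), and let $F\to\infty$. ∎

For example, take one level with $K=N=2$ and $U=d=1$. With $b=1$ and one file in each slot, the lemma gives $M+R\ge3/2$, the non-cut-set bound of [4].

## 4. Proof of the theorem

Take $\lambda,p_i,x_i$ from (2) and (3), and set
$$
b=\frac{9D+15}{2}\,\lambda,\qquad
n_i=\frac{\lambda U_i}{p_i^2},\qquad
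m_i=\max\Big\{d_i,\Big\lfloor\frac{2}{3p_i}\Big\rfloor\Big\}.
$$
We shall put $\lceil n_i\rceil$ files of level $i$ into the slots $d_i,\dots,m_i$.

Fix a level and drop its index, except on $R_i$. We record three facts.

- We have $m\le K$, because $d\le K$ and $p\ge1/K$.
- We have $p\le\lambda$, because $U/N\le1/K\le\lambda$.
- We have $n\le N$, with equality unless $p=1/K$, in which case $x=0$. So $nx=Nx$ always.

**The files fit.** Since $m+1\ge d+1$ and $m+d\ge m+1>2/(3p)$,
$$
m-d+1\ge\frac{m+1}{d+1}\ge\frac{2}{3p(D+1)},
\qquad
\frac{b(m+d)}2-1\ge\frac{b}{3p}-\frac{\lambda}{p}=\frac{3(D+1)\lambda}{2p}.
$$
The number of files of this level that the lemma allows in slots $d,\dots,m$ is therefore
$$
U\sum_{s=d}^m\lfloor bs\rfloor\ \ge\ U(m-d+1)\Big(\frac{b(m+d)}2-1\Big)\ \ge\ \frac{\lambda U}{p^2}=n .
$$
This number and $N$ are both integers that are at least $n$. So we can place $\lceil n\rceil$ distinct files of the level in these slots. They contribute at least $n/m$ to $\sum_s|V_s|/s$.

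**Their contribution covers the level's memory and rate.** We claim that
$$
\frac nm\ \ge\ Nx+\frac\lambda4R_i. \tag{7}
$$
If $x=1/d$, then $p>1/d$, so $m=d$. Also $R_i=0$, and (7) is an equality.

Otherwise $p=x+1/K\le2\max\{x,1/K\}\le2/d$. By (1),
$$R_i\le \frac{2U}{p}(1-dx).$$
Using $1/m\ge\min\{1/d,\,3p/2\}$ and $x\le p\le 2/d$, we also have
$$
\frac1m-x\ \ge\ \min\Big\{\frac{1-dx}{d},\ \frac p2\Big\}\ \ge\ \frac p2(1-dx).
$$
Multiplying by $n=\lambda U/p^2$ and using $nx=Nx$ gives
$$\frac nm-Nx\ \ge\ \frac{\lambda U}{2p}(1-dx)\ \ge\ \frac\lambda4R_i,$$
which is (7).

**Conclusion.** The slot limits in the lemma apply to each level separately, so we may place the files of all levels at once. For every achievable $(R,M)$, the lemma and (7) give
$$
M+bR\ \ge\ \sum_i\frac{n_i}{m_i}\ \ge\ \sum_iN_ix_i+\frac\lambda4\sum_iR_i\ =\ M+\frac\lambda4R^{\rm MU}(M).
$$
Hence $R^{\rm MU}(M)\le(4b/\lambda)R=(18D+30)R$. Taking the infimum over $R$ proves the theorem. ∎

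## 5. The linear dependence on $D$ is necessary

A known scheme (see [9]) shows that no factor smaller than $D+1$ is possible for the rate (1). Take one level with $U=1$, $d=D$, $K=D+1$ and $M=N/K$. Then (1) equals $1$.

Cut each file into $K$ equal pieces, and store the $k$th piece of every file in cache $k$. Each user misses exactly one cache, and all the other users read that cache. The XOR of the $K$ missing requested pieces therefore serves everyone, so $R^*(M)\le1/(D+1)$.

The best possible factor in the theorem thus lies between $D+1$ and $18D+30$.

## Appendix. The rate (1) is achievable

Sections 3 and 4 do not use this appendix. The colouring scheme of [1] achieves (1) when each $d_i$ divides $K$. For general $d_i$ the result is due to Cheng, Wan, Liang, Zhang and Caire [12], and the following is a short form of their construction.

It suffices to treat one level with $U=1$, since $U$ rows of $K$ users can be served in turn from the same cache contents. Number the users $1,\dots,K$. Cache $c$ is read by the users $c,\dots,c+d-1$.

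**The points $x=t/K$, for integers $0\le t\le K/d$.** Let $\mathcal T$ be the family of all sets of $t$ disjoint intervals of $d$ consecutive integers in $\{1,\dots,K\}$, without wrap-around. Cut each file into equal pieces indexed by $\mathcal T$. Store piece $T$ in the $t$ caches at the left endpoints of its intervals. Every user covered by $T$ can then read that piece.

Let $A\subseteq\{1,\dots,K\}$ have $t+1$ elements, any two differing by at least $d$. For $a\in A$, let $T(A,a)\in\mathcal T$ consist of the intervals
$$[a',a'+d-1]\quad(a'\in A,\ a'<a),\qquad [a'-d+1,a']\quad(a'\in A,\ a'>a).$$
They cover $A\setminus\{a\}$ and miss $a$. For each such $A$, broadcast the XOR, over $a\in A$, of piece $T(A,a)$ of the file requested by $a$. Each user in $A$ can cancel all the terms but its own.

The map $(A,a)\mapsto(T(A,a),a)$ is a bijection onto the pairs $(T,a)$ in which $T$ misses $a$. Indeed, $A$ is recovered by taking $a$ together with the endpoint of each interval that is farther from $a$. So every user obtains all its missing pieces. There are $|\mathcal T|(K-td)/(t+1)$ messages, each of size $1/|\mathcal T|$, so the rate is $(K-td)/(t+1)$.

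The total storage is $tN$. To spread it evenly, first cut each file into $K$ equal parts, and use a different rotation of the scheme on each part. Each cache then stores $tN/K$.

**The point $x=1/d$.** Encode each file with a Reed–Solomon code of length $K$ and dimension $d$, and store one coded piece in each cache. Any $d$ caches determine the file, so the rate is $0$.

**General $x$.** Put $t=\lfloor Kx\rfloor$. Then $x$ lies between $t/K$ and $\min\{(t+1)/K,1/d\}$. At each of these two points $y$, we have a scheme of rate at most $K(1-dy)/(t+1)$. This bound is affine in $y$, so splitting the files between the two schemes achieves at $x$ a rate of at most
$$\frac{K(1-dx)}{t+1}\le\min\{K,1/x\}\,(1-dx).\qquad∎$$
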